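\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\textbf{Two-term Weyl asymptotics with sharp remainder\\ for operators degenerating at the boundary}}
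\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact $d$-dimensional manifold with boundary, carrying a metric that blows up like $\dist(\cdot,\partial X)^{-\alpha}$ with $0<\alpha<2$, as in the model of a gas giant. We study its Laplacian, as well as weighted versions with an inverse square potential. We show that the eigenvalue counting function is the sum of a volume term and a boundary term, up to a remainder whose order is optimal (apart from a logarithm when $\alpha=2/(d-1)$). For $\alpha\le 4/d$ this gives the second term in Weyl's law with no hypothesis on periodic orbits. The threshold $4/d$ is sharp.

\smallskip\noindent\textbf{Mathematics Subject Classification 2020.} Primary 35P20; Secondary 35J70, 58J50.

\noindent\textbf{Keywords.} Weyl's law, degenerate elliptic operator, singular metric, gas giant.
\end{abstract}

\section{Introduction}

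The subject of this paper is the eigenvalue counting function of second order operators whose wave speed drops to zero at the boundary,
\begin{equation}\label{eq:informal}
H\approx-\dist(\cdot,\partial X)^\alpha\,\Delta\,,\qquad 0<\alpha<2\,.
\end{equation}
With $\alpha=1$ such operators describe sound in a gas planet and long waves in a basin with a sloping shore. Their leading eigenvalue asymptotics have been known since the 1970s. Here we find the second term and the size of the remainder.

Let us give \eqref{eq:informal} a precise meaning. Let $X$ be a smooth compact manifold of dimension $d=n+1\ge2$ with boundary $M\ne\emptyset$. Fix a Riemannian metric $\bar g$ and a positive density $\mu$, both smooth up to the boundary. Let $u\ge0$ be a smooth function that vanishes exactly on $M$ and satisfies $|du|_{\bar g}=1$ there, and put $g=u^{-\alpha}\bar g$. (The normalization of $du$ can always be arranged without changing $g$.) We write $dS$ for the measure that $\bar g$ induces on $M$, and $|M|$ for its mass. Let $\sigma\in\R$ and $0\le V\in C^\infty(X)$, with $V\equiv0$ if $\sigma+\alpha=1$. Then $H$ is the operator in $L^2(X,u^\sigma d\mu)$ generated by the closure of the form
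\begin{equation}\label{eq:form}
v\mapsto\int_X\bigl(u^\alpha|\nabla v|_{\bar g}^2+Vu^{\alpha-2}|v|^2\bigr)u^\sigma\,d\mu\,,\qquad v\in C_0^\infty(X\setminus M)\,.
\end{equation}
Its spectrum is discrete, and $N(\lambda)$ denotes the number of eigenvalues below $\lambda$. For $V=0$, the choice $\sigma=-\alpha d/2$, $\mu=\vol_{\bar g}$ gives the Laplace--Beltrami operator of $g$, and the choice $\sigma=0$ gives $-\dv(u^\alpha\nabla)$.

Put $\tau=1-\alpha/2$. In the variable $x=u^\tau/\tau$, which measures the $g$-distance to the boundary, $H$ is modelled near $y\in M$ on the Friedrichs operators
\begin{equation}\label{eq:T}
T_r=-\frac{d^2}{dx^2}+\frac{b^2-1/4}{x^2}+r^2(\tau x)^{\alpha/\tau}\ \text{ in }L^2(\R_+)\,,\qquad b=b(y)=\frac{\sqrt{(\sigma+\alpha-1)^2+4V(y)}}{2-\alpha}\,.
\end{equation}
Here $r$ is the tangential frequency, and for $r>0$ the operator $T_r$ is unitarily equivalent to $r^{2-\alpha}T_1$. Let $0<\mu_0<\mu_1<\dots$ be the eigenvalues of $T_1$ and let $Z_b(s)=\sum_m\mu_m^{-s}$. By Lemma~\ref{lem:kappa}, $Z_b$ extends to $\re s>0$ with a single, simple pole at $s=1/\alpha$. Let $W_d$ be $(2\pi)^{-d}$ times the volume of the unit ball in $\R^d$, let $\mathrm B$ be the beta function, and set
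\begin{equation}\label{eq:kappa}
\kappa_b=nW_n\lim_{\nu\to n}\Bigl[\frac1\nu Z_b\Bigl(\frac{\nu}{2-\alpha}\Bigr)-\frac{\mathrm B(\nu/2,3/2)}{\pi(\alpha(\nu+1)-2)}\Bigr]\,.
\end{equation}
The limit is only needed for $\alpha=2/d$. Otherwise $\kappa_b=W_nZ_b(\frac n{2-\alpha})-\frac{2W_d}{\alpha d-2}$. Finally, let
\[
\cR(\lambda)=\begin{cases}\lambda^{(d-1)/2}&\text{if }\alpha<2/(d-1)\,,\\ \lambda^{(d-1)/2}\log\lambda&\text{if }\alpha=2/(d-1)\,,\\ \lambda^{(d-2)/(2-\alpha)}&\text{if }\alpha>2/(d-1)\,.\end{cases}
\]

\begin{thm}\label{thm:main}
Let $d\ge2$, $0<\alpha<2$, and let $H$ be as above. Then, as $\lambda\to\infty$,
\[
N(\lambda)=W_d\,\lambda^{\frac d2}\vol_g\bigl\{u>\lambda^{-\frac1{2-\alpha}}\bigr\}+\lambda^{\frac{d-1}{2-\alpha}}\int_M\kappa_{b(y)}\,dS(y)+O(\cR(\lambda))\,.
\]
\end{thm}

To sort this into powers of $\lambda$, write $\int_{\{u=s\}}|du|_{\bar g}^{-1}dS_{\bar g}=|M|+m_1s+O(s^2)$. For $\alpha<4/d$, let $\vol_{\rm ren}$ be the constant term in the expansion of $\vol_g\{u>s\}$ as $s\to0$. It equals $\vol_g(X)$ if $\alpha<2/d$. For $\alpha\neq2/d$ put $\mathcal A=W_n\int_MZ_{b(y)}(\frac n{2-\alpha})\,dS(y)$.

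\begin{cor}\label{cor:main}
As $\lambda\to\infty$,
\[
N(\lambda)=\begin{cases}
W_d\vol_{\rm ren}\lambda^{\frac d2}+\mathcal A\lambda^{\frac{d-1}{2-\alpha}}+O(\cR(\lambda))&\text{if }\alpha<\frac4d\,,\ \alpha\ne\frac2d\,,\\[3pt]
\frac{W_d|M|}{2-\alpha}\lambda^{\frac d2}\log\lambda+\bigl(W_d\vol_{\rm ren}+\int_M\kappa_{b}\,dS\bigr)\lambda^{\frac d2}+O(\lambda^{\frac{d-1}2})&\text{if }\alpha=\frac2d\,,\\[3pt]
\mathcal A\lambda^{\frac{d-1}{2-\alpha}}+\frac{W_dm_1}{2-\alpha}\lambda^{\frac d2}\log\lambda+O(\lambda^{\frac d2})&\text{if }\alpha=\frac4d\,,\\[3pt]
\mathcal A\lambda^{\frac{d-1}{2-\alpha}}+O(\lambda^{\frac{d-2}{2-\alpha}})&\text{if }\alpha>\frac4d\,.
\end{cases}
\]
In the first three cases the remainder is of lower order than both displayed terms.
\end{cor}

\begin{proof}
By the coarea formula, the derivative of $-\vol_g\{u>s\}$ is $s^{-\alpha d/2}(|M|+m_1s+O(s^2))$. Integrate and put $s=\lambda^{-1/(2-\alpha)}$. Then $\lambda^{d/2}s^{1-\alpha d/2}=\lambda^{(d-1)/(2-\alpha)}$ and $\lambda^{d/2}s^{2-\alpha d/2}=\lambda^{(d-2)/(2-\alpha)}=O(\cR(\lambda))$.
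\end{proof}

In the physical case $\alpha=1$ one has $\mu_m=2m+1+b$, and the corollary becomes
\begin{align}
N(\lambda)&=\frac{\lambda^2}{4\pi}\int_M\sum_{m\ge0}\frac{dS}{(2m+1+b)^2}+\frac{\vol_{\rm ren}}{6\pi^2}\lambda^{3/2}+O(\lambda\log\lambda)&&(d=3)\,,\label{eq:d3}\\
N(\lambda)&=\frac{\lambda}{4\pi}\Bigl[|M|\log\lambda+\vol_{\rm ren}-\int_M\Bigl(1+2\frac{\Gamma'}{\Gamma}\Bigl(\frac{1+b}2\Bigr)\Bigr)dS\Bigr]+O(\lambda^{1/2})&&(d=2)\,.\label{eq:d2}
\end{align}
The next result shows that the remainders cannot be improved in general.

\begin{prop}\label{prop:sharp}
For every $d\ge2$ and $\alpha\ne2/(d-1)$ there is an operator $H$ for which the remainder in Theorem~\ref{thm:main} is not $o(\cR(\lambda))$. If $\alpha>4/d$, it can be chosen so that $N(\lambda)$ has jumps of order $\lambda^{(d-2)/(2-\alpha)}$, and hence no continuous second term. For $d=3$, $\alpha=1$ there is an operator for which the remainder is not $o(\lambda\log\log\lambda)$.
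\end{prop}

For non-degenerate operators the sharp remainder is due to H\"ormander~\cite{H} and Seeley~\cite{Se}. The second term was obtained by Ivrii~\cite{I80} under the hypothesis that periodic billiard trajectories have measure zero. The spectral theory of \eqref{eq:informal} goes back to Baouendi and Goulaouic~\cite{BG} and Nordin~\cite{No}. Vulis and Solomyak~\cite{VS} found the leading term, with its transition at $\alpha=2/d$. The closest work to ours is that of Colin de Verdi\`ere, Dietze, de Hoop and Tr\'elat~\cite{CDHT}, who obtained the leading term for gas giant metrics in all three regimes. It was followed by results on the concentration of eigenfunctions~\cite{DR,D} and on the leading term for variable $\alpha$~\cite{CDT}; see also \cite{CPR,DHPW}. Second terms have been computed for separable models such as the Grushin sphere~\cite{BPS}, and general schemes for estimating remainders in degenerate problems are developed in \cite{L,I98}. To our knowledge, neither the second term nor the optimal remainder was known for the class \eqref{eq:form}, even for the Laplace--Beltrami operator with $d=3$ and $\alpha=1$.

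Our proof builds on the idea of Frank and Larson~\cite{FL}, who found the second term for sums of eigenvalues of $-\Delta+(b^2-\frac14)\dist^{-2}$, which corresponds to $\alpha=0$. Following \cite{FG,SS}, they cut the domain into pieces whose size is proportional to the distance to the boundary, down to one wavelength. They use Hardy's inequality to control the singular potential when the boundary is straightened and the coefficients are frozen. They then treat the half-space by the Hankel transform. By \eqref{eq:T} our operator has the same inverse square structure, and we use all three steps.

What does not carry over is the variational principle, which is available for eigenvalue sums but not for $N(\lambda)$. Two arguments replace it. First, we extend the straightened operator to a half-space so that it is monotone under dilations. Its local counting functions are then smooth in the energy and in the freezing parameter. This adapts the method of complex dilations and multiple commutators~\cite{AC,JMP}; for the role of non-trapping in expansions of the spectral function see \cite{PS}. Second, we return to $X$ by Pleijel's formula~\cite{P,Ag}, with an energy window that depends on the tangential frequency. Waves that stay close to the boundary travel slowly, so their window can be narrow. This is what produces $\cR(\lambda)$.

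Some questions are left open. We need smooth data. We do not determine the exact order of the remainder at $\alpha=2/(d-1)$. For $\alpha>4/d$ we do not study the second term under a dynamical hypothesis on $M$.

The paper is arranged as follows. Section~\ref{sec:prelim} straightens the boundary and collects trace and commutator bounds. Section~\ref{sec:local} contains the local asymptotics in the half-space, and Section~\ref{sec:global} transfers them to $X$. In the appendices we compute $\kappa_b$ and prove Proposition~\ref{prop:sharp}. Constants $C,c>0$ may differ from line to line, and $\Sch_p$ denotes the Schatten classes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Straightening the boundary}

We write $z=(y,u)\in\R^d_+=\R^n\times\R_+$ and $\cH=L^2(\R^d_+,u^\sigma dz)$. Let
\[
\bD v=u^{\alpha/2}(\nabla v,u^{-1}v)\,,
\]
where the last component is omitted if $\sigma+\alpha=1$. For a bounded matrix function $A$, let $H_A=\bD^*A\bD$ in the sense of forms, closed from $C_0^\infty(\R^d_+)$. For $a=\sigma+\alpha\ne1$, Hardy's inequality
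\[
\int_0^\infty u^{a-2}|v|^2\,du\le\frac4{(a-1)^2}\int_0^\infty u^a|v'|^2\,du
\]
shows that $\|\bD v\|\le C\|u^{\alpha/2}\nabla v\|$. Thus the singular potential is just one more entry of $A$.

\begin{lem}\label{lem:straight}
For each point of $M$ there are coordinates $z=(y,u)$ centred at that point, a radius $\rho\in(0,\frac12)$, and a smooth function $A=\diag(G,V)$ on $\overline{\R^d_+}$, constant outside a compact set, with the following properties.
\begin{enumerate}
\item In $\{|z|<2\rho\}$ we have $d\mu=dz$ and $G=\bar g^{-1}$, and \eqref{eq:form} is the form of $H_A$.
\item For $|y_0|\le3\rho$ and $0\le\eps\le1$ let $A_\eps(z)=A((y_0,0)+\eps z)$. Then, uniformly in $y_0$ and $\eps$,
\[
H_{A_\eps}\ge c\,\bD^*\bD\,,\qquad\pm H_{z\cdot\nabla A_\eps}\le\tau H_{A_\eps}\,,\qquad|(z\cdot\nabla)^l\partial_\eps^iA_\eps(z)|\le C_{l,i}|z|^i\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Complete $u$ to a coordinate system. If $d\mu=\varrho\,dy\,du$, replace $y_1$ by $\int_0^{y_1}\varrho\,dy_1$. Then $d\mu=dz$, and \eqref{eq:form} has the coefficient $A_X=\diag(\bar g^{-1},V)$. Put $A=A_X(0)+\vartheta(z/\rho)(A_X-A_X(0))$, where $0\le\vartheta\le1$ is smooth, equals $1$ for $|z|\le2$ and vanishes for $|z|\ge3$. Then $G\ge c$ and $V\ge0$, so the first inequality follows from Hardy's. Since $\nabla A$ is bounded independently of $\rho$ and vanishes for $|z|\ge3\rho$, we have $|z\cdot\nabla A_\eps|\le C\rho$. This gives the second inequality for small $\rho$. The third holds because $\nabla A$ has compact support.
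\end{proof}

We fix such a chart. For a parameter $\Lambda\ge1$ we put
\[
P=\Lambda^{-1}H_{A_\eps}\,,\qquad R(w)=(P-w)^{-1}\,,\qquad\|v\|_\cD^2=\|v\|^2+\Lambda^{-1}\|\bD v\|^2\,.
\]
Here $\cD$ is the form domain, and $\cD^*$ denotes its dual. \emph{All estimates for $P$ are uniform in $\Lambda$, $\eps$ and $y_0$.}

The dilations $(U_\theta v)(z)=e^{\theta(d+\sigma)/2}v(e^\theta z)$ are unitary on $\cH$, and
\begin{equation}\label{eq:dil}
U_\theta H_AU_\theta^{-1}=e^{-2\tau\theta}H_{A(e^\theta\cdot)}\,.
\end{equation}
For $\eps=0$ and $|y_0|<2\rho$ the coefficients are constant and $G^{uu}=1$. A shear $y\mapsto y-u\omega$ with $\omega\in\R^n$ removes the mixed terms. We then take the Fourier transform in $y$, substitute $x=u^\tau/\tau$ and pass to Lebesgue measure in $x$. This turns $H_{A_0}$ into the direct integral of the operators $T_{|\xi|}$, where $|\xi|$ refers to the metric induced on $M$. Therefore
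\begin{equation}\label{eq:frozen}
\Tr\bigl(\phi\one(H_{A_0}<\lambda)\phi\bigr)=(\det G)^{-1/2}\int\phi^2\,e_b(u;\lambda)\,dz\,,\qquad e_b(u;\lambda)=\int_{\R^n}\one(T_{|\xi|}<\lambda)(u,u)\frac{d\xi}{(2\pi)^n}\,,
\end{equation}
where kernels are taken with respect to $du$. Note that $(\det G)^{-1/2}dy=dS$ on $M$, and that
\begin{equation}\label{eq:escale}
e_b(u;\lambda)=\lambda^{\frac d{2-\alpha}}e_b(\lambda^{\frac1{2-\alpha}}u;1)\,.
\end{equation}

\subsection{Local trace inequalities}

For a real Lipschitz function $\chi$ and $\mathbf m=u^{\alpha/2}(\nabla\chi,0)$ we have
\begin{equation}\label{eq:comm}
\langle[H_A,\chi]v,v'\rangle=\langle A\mathbf mv,\bD v'\rangle-\langle A\bD v,\mathbf mv'\rangle\,.
\end{equation}
For $s\ge0$ let $\cD_s=\langle z\rangle^{-s}\cD$ and $\cD^*_s=\langle z\rangle^{-s}\cD^*$, with the natural norms.

\begin{lem}\label{lem:trace}
\begin{enumerate}
\item[(a)] Let $Q=\Lambda^{-1}H_{A'}-w$ with a bounded complex $A'$, and suppose that $\|Q^{-1}\|_{\cD^*\to\cD}\le K$ with $K\ge1$. Then $\|Q^{-1}\|_{\cD^*_s\to\cD_s}\le CK^{m_s}$, where $m_s$ depends only on $s$ and $\alpha$.
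\item[(b)] There is a $q<\infty$ such that the embedding $\cD_{s+1}\to\langle z\rangle^{-s}\cH$ has $\Sch_q$-norm at most $C_s\Lambda^{1/2}$.
\item[(c)] Let $|\phi|\le1$ be supported in $\{|y|\le1,\ u\le\ell\}$, and let $\psi$ be bounded with compact support. Then $\|\phi\,\psi(D_y/\eta)\|^2_{\Sch_2(\cH,\cD^*)}\le C_\psi\,\eta^n\Lambda^{1/2}\ell^\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\chi=\langle z\rangle^s(1+\delta\langle z\rangle)^{-s}$. Then $|\mathbf m|\le s\langle z\rangle^{s-\tau}$, so by \eqref{eq:comm} the commutator $[Q,\chi]$ maps $\cD_{(s-\tau)_+}$ to $\cD^*$, uniformly in $\delta$. Use $\chi Q^{-1}=Q^{-1}\chi+Q^{-1}[Q,\chi]Q^{-1}$, let $\delta\to0$, and argue by induction in steps of length $\tau$.

(b) The operator $\bD^*\bD$ is a direct integral of operators $T_{|\xi|}$ with some index $b\ge0$. Hence $\bD^*\bD\ge T_0$ and $\bD^*\bD\ge\mu_0|D_y|^{2\tau}$, and so
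\[
\bD^*\bD+1\ge c\,\langle D_y\rangle^\tau\otimes(1+T_0)^{1/2}\,.
\]
It suffices to treat $\Lambda=1$ and $s=0$, and thus to show that $\langle y\rangle^{-1/2}\langle D_y\rangle^{-\tau/2}$ and $\langle u\rangle^{-1/2}(1+T_0)^{-1/4}$ belong to $\Sch_q$ for large $q$. For the first operator this is the Kato--Seiler--Simon inequality $\|f_1(y)f_2(D_y)\|_q\le C\|f_1\|_q\|f_2\|_q$, $q\ge2$. As in \cite{FL}, $T_0$ is diagonalized by the Hankel transform, whose kernel $\sqrt{xk}\,J_b(xk)$ is bounded. This gives the same inequality for $f_1(x)f_2(\sqrt{T_0})$ when $q=2$, and for $q>2$ by interpolation.

(c) We have $(\Lambda^{-1}\bD^*\bD+1)^{-1}\le(\Lambda^{-1}T_0+1)^{-1}$. The trace in $y$ contributes $C\eta^n$. By the bound on the Hankel kernel, the trace in $x$ contributes at most $C\int_0^{\ell^\tau/\tau}dx\int_0^\infty(k^2/\Lambda+1)^{-1}dk$.
\end{proof}

By (a), (b) and H\"older's inequality, $(P+1)^{-m}\phi$ has $\Sch_{q/m}$-quasinorm at most $C\Lambda^{m/2}$ if $\phi$ is bounded with compact support. Hence
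\begin{equation}\label{eq:poly}
\|f(P)\phi\|_{\Sch_p}\le C\Lambda^{C_p}\qquad\text{for all }f\in C_0^\infty(\R)\,,\ p>0\,.
\end{equation}
Part (b) and a partition of unity also show that $H$ has discrete spectrum and that $N(\lambda)=O(\lambda^C)$.

\subsection{Cut-offs in position and tangential frequency}

Let $\eta\ge\Lambda^{1/2}$. A \emph{cut-off} is an operator $J=\chi(z)\psi(D_y/\eta)$ with real $\chi\in C_0^\infty(\overline{\R^d_+})$ and real $\psi\in C^\infty(\R^n)$. We require that $\psi$ be constant outside a compact set and, unless $\eta=\Lambda^{1/2}$, that it vanish near the origin. Cut-offs are bounded on $\cD$, $\cH$ and $\cD^*$.

We write $J\prec J'$ if $\chi'=1$ near $\supp\chi$ and $\psi'=1$ near $\supp\psi$, and we put $C_J=PJ-JP$. The symbol $\simeq$ means that the difference has norm $O(\eta^{-N})$ for every $N$.

\begin{lem}\label{lem:cut}
Let $J\prec J'$ be cut-offs and let $f\in C_0^\infty(\R)$.
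\begin{enumerate}
\item[(a)] $\|C_J\|_{\cD\to\cD^*}\le C\eta^{-1}$.
\item[(b)] $J'J\simeq J'^*J\simeq J$ on $\cD$, $\cH$ and $\cD^*$. As maps $\cD\to\cD^*$, we have $J'C_J\simeq C_J$, $C_{J'}J\simeq0$ and $J^*C_{J'}\simeq0$.
\item[(c)] $f(P)J\simeq J'f(P)J$ on $\cH$. If $P'\ge0$ is a second order operator on another manifold which, together with its measure and form domain, agrees with $P$ near $\supp\chi'$, then also $f(P')J\simeq J'f(P)J$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\psi$ for $\psi(D_y/\eta)$. This operator commutes with $\bD$ and with $u$.

(a) We have $C_J=[P,\chi]\psi+\chi\Lambda^{-1}\bD^*[A_\eps,\psi]\bD$ and $\|[A_\eps,\psi]\|\le C\eta^{-1}$. If $\eta=\Lambda^{1/2}$, the bound for the first term is immediate from \eqref{eq:comm}. Otherwise $\psi=\eta^{-1}\sum_iD_{y_i}\psi_i$ with bounded Fourier multipliers $\psi_i$. Hence $\|\mathbf m\psi v\|\le C\eta^{-1}\|\bD v\|$. An integration by parts in $y$ gives
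\[
|\langle A_\eps\psi\bD v,\mathbf mv'\rangle|\le C\eta^{-1}\|\bD v\|(\|\bD v'\|+\|v'\|)\,.
\]
Now use \eqref{eq:comm} again.

(b) If all $y$-derivatives of $a(z)$ are bounded, then $(1-\psi')a\psi\simeq0$ on $L^2(\R^n)$, uniformly in $u$, because the two frequency supports are at distance at least $c\eta$. Hence $(1-\psi')\chi\psi\simeq0$ on the three spaces, and $(1-\psi')P\chi\psi\simeq0$ from $\cD$ to $\cD^*$. Since $\chi'\chi=\chi$ and $\chi'P\chi=P\chi$, we obtain $J'J\simeq J'^*J\simeq J$ and $J'PJ\simeq J'^*PJ\simeq PJ$. The statements about the commutators follow by expanding them.

(c) Choose $J\prec J_1\prec\dots\prec J_N\prec J'$. We have $RJ_i=J_iR-RC_{J_i}R$, $J\simeq J_1J$ and $C_{J_i}\simeq J_{i+1}C_{J_i}$. Using these relations $N$ times, we write $RJ$ as a sum of terms that begin with some $J_i$, plus $\pm RC_{J_N}R\cdots C_{J_1}RJ$, plus negligible terms. By (a) and (b), both $(1-J')RJ$ and $C_{J'}RJ$ are therefore $O(\eta^{-N}|\im w|^{-N-1})$ for bounded $w$. Moreover, with $R'=(P'-w)^{-1}$,
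\begin{equation}\label{eq:geom}
R'J'=J'R-R'C_{J'}R\,.
\end{equation}
Both claims now follow from the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS}.
\end{proof}

\section{Local asymptotics}\label{sec:local}

\subsection{Regularity of local counting functions}

\begin{lem}\label{lem:mourre}
Let $\Psi\in\Sch_2(\cH,\cD^*)$, and suppose that $\Psi_\theta=U_\theta\Psi U_\theta^{-1}$ is smooth in $\theta$ with values in this space, with $\|\partial_\theta^l\Psi_\theta\|^2\le C_l\,\cN$ at $\theta=0$ for all $l\geq0$. Then
\[
S(w)=\Tr\bigl(\Psi^*R(w)\Psi\bigr)
\]
and each of its derivatives is $O(\cN)$ for $\frac14\le\re w\le4$, $0<|\im w|\le1$.

Suppose that $\Psi$ also depends on $\eps$, and that the hypothesis holds for all derivatives in $(\theta,\eps)$, in $\Sch_2(\cH,\cD_s^*)$ for every $s$. Then each derivative of $S$ in $(w,\eps)$ is $O(\cN)$ there.
\end{lem}

\begin{proof}
Let $P_\theta=U_\theta PU_\theta^{-1}$. By \eqref{eq:dil} and Lemma~\ref{lem:straight}, at $\theta=0$ we have $\pm\partial_\theta^lP_\theta\le C_lP$ and $\partial_\theta P_\theta\le-\tau P$. Fix $N\geq1$ and put
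\[
P(\theta,h)=\sum_{l\le N}\frac{(ih)^l}{l!}\partial_\theta^lP_\theta\,,\qquad\Psi(\theta,h)=\sum_{l\le N}\frac{(ih)^l}{l!}\partial_\theta^l\Psi_\theta\,.
\]
By symmetry we may assume $\im w>0$. For $0\le h\le h_0$ with $h_0$ small, the form $Q=P(0,h)-w$ satisfies
\[
-\im Q\ge\tfrac12\tau hP+\im w\,,\qquad\tfrac12P\le\re Q+\re w\le2P\,.
\]
Since $\frac14\le\re w\le4$, these inequalities imply $|\langle Qv,v\rangle|\ge c(h+\im w)\|v\|_\cD^2$. By the Lax--Milgram theorem, $\|Q^{-1}\|_{\cD^*\to\cD}\le C(h+\im w)^{-1}$.

The function
\[
F(\theta,h)=\Tr\bigl(\Psi(\theta,-h)^*(P(\theta,h)-w)^{-1}\Psi(\theta,h)\bigr)
\]
does not depend on $\theta$, since each factor is conjugated by $U_\theta$. Also $F(0,0)=S(w)$. Therefore
\begin{equation}\label{eq:almost}
S(w)=F(0,h_0)-\int_0^{h_0}\bigl((\partial_h-i\partial_\theta)F\bigr)(0,h)\,dh\,.
\end{equation}
Now $(\partial_h-i\partial_\theta)P(\theta,h)=-i(ih)^N\partial_\theta^{N+1}P_\theta/N!$, and the same identity holds for $\Psi(\theta,h)$ and $\Psi(\theta,-h)^*$. So the integrand in \eqref{eq:almost} is $h^N$ times a sum of three traces, each containing at most two factors $Q^{-1}$. Its $l$-th derivative in $w$ is $O(\cN h^{N-2-l})$, and it suffices to take $N\ge l+2$.

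Derivatives in $\eps$ insert the forms $\partial_\eps^iP(0,h)$ and their $\theta$-derivatives. By Lemma~\ref{lem:straight} these map $\cD_{s+i}$ to $\cD_s^*$. By Lemma~\ref{lem:trace}(a), a derivative of order $l$ in $(w,\eps)$ of the integrand is then $O(\cN h^{N-N_l})$, with $N_l$ independent of $N$. We take $N\ge N_l$. The term $F(0,h_0)$ is bounded in the same way.
\end{proof}

Let $\phi_\eps(z)$ be a real function, smooth in $(\eps,z)$ and supported in a fixed compact set $K\subset\overline{\R^d_+}$. It may range over a set that is bounded in $C^\infty$. Put
\[
\Theta(\eps,t)=\Tr\bigl(\phi_\eps\one(P<t)\phi_\eps\bigr)\,.
\]

\begin{lem}\label{lem:smooth}
There is an $m$ such that $\Theta$ is smooth on $[0,1]\times[\frac14,4]$ and each of its derivatives, of any order, is $O(\Lambda^m)$.
\end{lem}

\begin{proof}
Take an integer $m\ge q/2$ and $\Psi=(P+1)^{-m}\phi_\eps$. Then $\Psi_\theta=(P_\theta+1)^{-m}\phi_\eps(e^\theta\cdot)$. By Lemma~\ref{lem:trace}(a), each derivative of $(P_\theta+1)^{-1}$ in $(\theta,\eps)$ maps $\cD^*_{s+i}$ boundedly to $\cD_s$, where $i$ is its order in $\eps$. A derivative of $\Psi_\theta$ is a sum of products of $m$ such operators and a compactly supported function. After each of the $m$ operators we use the embedding of Lemma~\ref{lem:trace}(b). This verifies all hypotheses of Lemma~\ref{lem:mourre} with $\cN=\Lambda^m$. Finally,
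\[
\Theta(\eps,t)=\frac1{2\pi i}\int(1+w)^{2m}S(w)\,dw\,,\qquad\partial_t\Theta(\eps,t)=\frac{(1+t)^{2m}}\pi\im S(t+i0)\,,
\]
where the integral runs over the polygon with vertices $t$, $t-i$, $-1-i$, $-1+i$, $t+i$, $t$. On the two segments that end at $t$ we use Lemma~\ref{lem:mourre}. On the rest we use Lemma~\ref{lem:trace}(a).
\end{proof}

\subsection{Local asymptotics in the bulk}

We use the following standard fact \cite[Chapters 8 and 9]{DS}. Let $P'=-\hbar^2\dv(a\nabla)+V_0+\hbar^2V_1$ on $\R^d$, $d\ge1$, where the real coefficients range over a bounded subset of $C_b^\infty$ and $a\ge c>0$. If $f\in C_0^\infty(\R)$ and $\phi\in C_0^\infty(\R^d)$, then all Schatten quasinorms of $f(P')\phi$ are bounded by powers of $\hbar^{-1}$, and
\begin{equation}\label{eq:HR}
\Tr\bigl(\phi f(P')\phi\bigr)=(2\pi\hbar)^{-d}\iint\phi^2f(a\xi\cdot\xi+V_0)\,dz\,d\xi+O(\hbar^{2-d})\,.
\end{equation}

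\begin{lem}\label{lem:bulk}
Assume that $K$ does not meet $\{u=0\}$, and let
\[
\cE(\eps,t)=\Theta(\eps,t)-W_d(t\Lambda)^{d/2}\int\phi_\eps^2\,u^{-\alpha d/2}(\det G_\eps)^{-1/2}\,dz\,.
\]
Then $|\cE|+|\partial_\eps\cE|+|\partial_t\cE|\le C\Lambda^{n/2}$ on $[0,1]\times[\frac12,2]$.
\end{lem}

\begin{proof}
After conjugation by $u^{\sigma/2}$, the operator $P$ agrees near $K$ with an operator $P'$ as above, with $\hbar=\Lambda^{-1/2}$. By Lemma~\ref{lem:cut}(c) with $\psi\equiv1$, the operator $\phi_\eps(f(P)-f(P'))\phi_\eps$ has norm $O(\Lambda^{-N})$ for all $N$. By \eqref{eq:poly} its $\Sch_{1/2}$-quasinorm is polynomially bounded, so its trace is also $O(\Lambda^{-N})$. Thus \eqref{eq:HR} holds for $P$.

Let $\varphi\in C_0^\infty((\frac14,4))$ and choose $f$ with $f(s)=\int_s^\infty\varphi$ for $s\ge0$. By \eqref{eq:HR} and the uniform boundedness principle, there is an $l_0$ such that
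\[
\Bigl|\int\cE(\eps,t)\varphi(t)\,dt\Bigr|\le C\Lambda^{d/2-1}\|\varphi\|_{C^{l_0}}\,.
\]
By Lemma~\ref{lem:smooth}, all derivatives of $\cE$ are $O(\Lambda^{m'})$, where $m'=\max\{m,d/2\}$. Let $\varphi$ be a mollifier of width $\Lambda^{-\delta}$ whose moments of orders $1,\dots,l-1$ vanish. For $t$ near $[\frac12,2]$ we get
\[
|\cE|\le C\Lambda^{d/2-1+\delta(l_0+1)}+C\Lambda^{m'-\delta l}\le C\Lambda^{d/2-3/4}\,,
\]
if we choose first $\delta$ small and then $l$ large. Interpolating between this bound and the bound on derivatives of high order, we find that the first derivatives of $\cE$ are $O(\Lambda^{d/2-1/2})$.
\end{proof}

\subsection{Local asymptotics near the boundary}

Choose a smooth $\zeta_0$ with $\zeta_0=1$ on $[0,1]$ and $\zeta_0=0$ on $[2,\infty)$, such that $\zeta(u)=(\zeta_0(u)^2-\zeta_0(2u)^2)^{1/2}$ is real and smooth. Put $\zeta_j=\zeta$ for $j\ge1$, and
\[
\ell_0=\lambda^{-\frac1{2-\alpha}}\,,\qquad\ell_j=2^j\ell_0\,,\qquad\Lambda_j=\lambda\ell_j^{2-\alpha}=2^{j(2-\alpha)}\,.
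\]
Thus $\sum_j\zeta_j(u/\ell_j)^2=1$, and the layer $j=0$ is one wavelength thick. The function $\cR$ enters through
\begin{equation}\label{eq:Rsum}
\sum_{\ell_j<2\rho}\ell_j^{1-n}\Lambda_j^{n/2}=\lambda^{n/2}\sum_{\ell_j<2\rho}\ell_j^{1-\alpha n/2}\le C\cR(\lambda)\,.
\end{equation}

\begin{thm}\label{thm:half}
Let $\chi\in C_0^\infty(\overline{\R^d_+})$ be real and supported in $\{|z|<\rho\}$. Then, as $\lambda\to\infty$,
\[
\Tr\bigl(\chi\one(H_A<\lambda)\chi\bigr)=W_d\lambda^{d/2}\int_{u>\ell_0}\chi^2\,d\!\vol_g+\ell_0^{-n}\int_M\chi^2\kappa_b\,dS+O(\cR(\lambda))\,.
\]
\end{thm}

\begin{proof}
Fix $\vartheta\in C_0^\infty(\{|y|<1\})$ with $\int\vartheta^2=1$. Let $\Theta_j(y_0,\eps,t)$ be the function $\Theta$ for $\Lambda=\Lambda_j$ and
\[
\phi_\eps(z)=\vartheta(y)\,\zeta_j(u)\,\chi((y_0,0)+\eps z)\,.
\]
By translation and \eqref{eq:dil},
\begin{equation}\label{eq:layer}
\bigl\|\one(H_A<t\lambda)\,\chi\,\zeta_j(u/\ell_j)\bigr\|_{\Sch_2}^2=\ell_j^{-n}\int_{|y_0|\le3\rho}\Theta_j(y_0,\ell_j,t)\,dy_0
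\end{equation}
if $\ell_j<2\rho$. For the other $j$ the left side vanishes.

For $j\ge1$ define $\cE_j$ as in Lemma~\ref{lem:bulk}, and put $\cE_0=\Theta_0$. By Lemma~\ref{lem:bulk}, and by Lemma~\ref{lem:smooth} with $\Lambda_0=1$,
\begin{equation}\label{eq:Ej}
|\cE_j|+|\partial_\eps\cE_j|+|\partial_t\cE_j|\le C\Lambda_j^{n/2}\qquad\text{for all }j\ge0\,.
\end{equation}
Summing \eqref{eq:layer} with $t=1$ over $j$, we obtain
\begin{equation}\label{eq:sum}
\Tr\bigl(\chi\one(H_A<\lambda)\chi\bigr)=W_d\lambda^{d/2}\int\chi^2\bigl(1-\zeta_0(u/\ell_0)^2\bigr)d\!\vol_g+\sum_{\ell_j<2\rho}\ell_j^{-n}\int\cE_j(y_0,\ell_j,1)\,dy_0\,.
\end{equation}

We now freeze the coefficients. By \eqref{eq:Ej} and \eqref{eq:Rsum}, replacing $\cE_j(y_0,\ell_j,1)$ by $\cE_j(y_0,0,1)$ costs $O(\cR(\lambda))$. Extending the sum to all $j$ then costs at most $C\lambda^{n/2}\sum_{\ell_j\ge2\rho}\ell_j^{-\alpha n/2}\le C\lambda^{n/2}$. By \eqref{eq:frozen} and \eqref{eq:escale}, the extended sum equals
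\[
\ell_0^{-n}\int_M\chi^2\lim_{j\to\infty}\int_0^\infty\zeta_0(2^{-j}u)^2\Bigl(e_b(u;1)-W_d\bigl(1-\zeta_0(u)^2\bigr)u^{-\alpha d/2}\Bigr)du\,dS\,.
\]
In the first term of \eqref{eq:sum} we replace $1-\zeta_0(u/\ell_0)^2$ by $\one(u>\ell_0)$. The two functions differ only for $\ell_0\le u\le2\ell_0$, and $\lambda^{d/2}\ell_0^{1-\alpha d/2}=\ell_0^{-n}$. So the difference contributes
\[
\ell_0^{-n}\,W_d\int_M\chi^2\,dS\int_1^2\bigl(-\zeta_0(u)^2\bigr)u^{-\alpha d/2}\,du+O(\ell_0^{1-n})\,,
\]
and $\ell_0^{1-n}$ is the first term of the sum \eqref{eq:Rsum}. This proves the asserted formula with $\kappa_b$ replaced by
\begin{equation}\label{eq:kappalim}
\tilde\kappa_b=\lim_{j\to\infty}\int_0^\infty\zeta_0(2^{-j}u)^2\bigl(e_b(u;1)-W_d\one(u>1)u^{-\alpha d/2}\bigr)\,du\,.
\end{equation}
We show in Lemma~\ref{lem:kappa} that $\tilde\kappa_b=\kappa_b$.
\end{proof}

\section{From local to global asymptotics}\label{sec:global}

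We use Pleijel's inequality \cite{P}. Let $\nu$ be a finite positive measure on $[0,\infty)$ and let $S(w)=\int(t-w)^{-1}d\nu(t)$. For $0<h\le1$, let $\Gamma_h$ be the polygon through $1-ih$, $1-i$, $-1-i$, $-1+i$, $1+i$, $1+ih$. Then
\begin{equation}\label{eq:pleijel}
\Bigl|\nu([0,1))-\frac1{2\pi i}\int_{\Gamma_h}S(w)\,dw+\frac h\pi\re S(1+ih)\Bigr|\le Ch\im S(1+ih)\,.
\end{equation}
Indeed, it suffices to check this for a unit mass at $t$. The contour term is then $1-\pi^{-1}\arg(1+ih-t)$, and the left side is at most $Ch^2/((t-1)^2+h^2)$.

\begin{lem}\label{lem:compare}
For $\chi$ as in Theorem~\ref{thm:half},
\[
\Tr\bigl(\chi\one(H<\lambda)\chi\bigr)-\Tr\bigl(\chi\one(H_A<\lambda)\chi\bigr)=O(\cR(\lambda))\,.
\]
\end{lem}

\begin{proof}
Take $\Lambda=\lambda$, $\eps=1$ and $y_0=0$, so that $P=H_A/\lambda$. Let $P'=H/\lambda$ and $R'(w)=(P'-w)^{-1}$. Functions supported in $\{|z|<2\rho\}$ are regarded as living on either space.

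\emph{Step 1: Decomposition.} For each $j$ with $\ell_j<2\rho$, let $\eta$ run through the numbers $2^i\lambda^{1/2}$, $i\ge0$, that do not exceed $\lambda^{1/2}\ell_j^{-\alpha/2}$. Call the largest one $\eta_j$. Take a Littlewood--Paley partition $\sum_\eta\psi_{j,\eta}(\xi/\eta)^2=1$ in which the first piece contains all lower frequencies and the last piece contains all higher frequencies. The functions $\psi_{j,\eta}$ can be taken from a fixed finite set. They have compact support if $\eta<\eta_j$, and they vanish near the origin if $\eta>\lambda^{1/2}$. Put
\[
J_0=\chi\,\psi_{j,\eta}(D_y/\eta)\,,\qquad B=J_0\,\zeta_j(u/\ell_j)\,,\qquad\cN=\eta^n\lambda^{1/2}\ell_j^\tau\,.
\]
Then $\sum_{j,\eta}BB^*=\chi^2$. We shall prove that
\begin{equation}\label{eq:piece}
\Bigl|\|\one(P'<1)B\|_{\Sch_2}^2-\|\one(P<1)B\|_{\Sch_2}^2\Bigr|\le C\cN/\eta\,.
\end{equation}
This implies the lemma. For $n\ge2$ the sum of the right sides is at most
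\[
C\sum_j\eta_j^{n-1}\lambda^{1/2}\ell_j^\tau\le C\lambda^{n/2}\sum_j\ell_j^{1-\alpha n/2}\le C\cR(\lambda)\,.
\]
For $n=1$ it is at most $C\lambda^{1/2}\sum_j\ell_j^\tau(1+|\log\ell_j|)\le C\lambda^{1/2}$.

\emph{Step 2: The spectral measure in the half-space.} We claim that the measure $\nu_B(I)=\|\one(P\in I)B\|_{\Sch_2}^2$ satisfies
\begin{equation}\label{eq:window}
\nu_B([0,2])\le C\cN\,,\qquad\nu_B(I)\le C\cN|I|\quad\text{for intervals }I\subset[\tfrac12,2]\,.
\end{equation}
If $\eta<\eta_j$, the $\theta$-derivatives of
\[
U_\theta BU_\theta^{-1}=\chi(e^\theta z)\,\zeta_j(e^\theta u/\ell_j)\,\psi_{j,\eta}(e^{-\theta}D_y/\eta)
\]
are finite sums of operators of the type in Lemma~\ref{lem:trace}(c), with $\ell=C\ell_j$. That lemma gives the first bound in \eqref{eq:window}, and Lemma~\ref{lem:mourre} with $\Psi=B$ gives the second. If $\eta=\eta_j$, we drop the factor $\psi_{j,\eta}$, which can only increase $\nu_B$. Then \eqref{eq:layer} and \eqref{eq:Ej} give \eqref{eq:window} with $\ell_j^{-n}\Lambda_j^{d/2}$ in place of $\cN$. These two numbers are comparable.

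\emph{Step 3: Comparison of Stieltjes transforms.} Fix a real $f\in C_0^\infty((-1,2))$ with $f=1$ on $[0,1]$. Put
\[
\Psi=f(P)B\,,\quad\Psi'=f(P')B\,,\quad S(w)=\Tr\bigl(\Psi^*R(w)\Psi\bigr)\,,\quad S'(w)=\Tr\bigl(\Psi'^*R'(w)\Psi'\bigr)\,.
\]
Choose cut-offs $J_0\prec J_1\prec J_2$ whose spatial factors are supported in $\{|z|<2\rho\}$. By Lemma~\ref{lem:cut}(c),
\[
\Psi\simeq J_i\Psi\qquad\text{and}\qquad\Psi'\simeq J_i\Psi\qquad(i=1,2)\,.
\]
These relations also hold in $\Sch_2$, because the trace norms of $\Psi$ and $\Psi'$ are polynomially bounded in $\lambda$, and $\eta\ge\lambda^{1/2}$.

Let $h=1/\eta$ and $w\in\Gamma_h$, and let $\omega\ge h$ be the distance from $w$ to $[0,\infty)$. We apply \eqref{eq:geom} first with $J_2$ and then with $J_1$:
\begin{align*}
S'(w)&\simeq\Tr\bigl((J_1\Psi)^*R'(w)J_2\Psi\bigr)\\
&=\Tr\bigl((J_2^*J_1\Psi)^*R(w)\Psi\bigr)-\Tr\bigl((R(\bar w)\Psi)^*J_1^*C_{J_2}R(w)\Psi\bigr)\\
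&\qquad+\Tr\bigl((C_{J_1}R(\bar w)\Psi)^*R'(w)\,C_{J_2}R(w)\Psi\bigr)\,.
\end{align*}
By Lemma~\ref{lem:cut}(b), the first term is $\simeq S(w)$ and the second is $\simeq0$. For the third, \eqref{eq:window} gives
\[
\|R(w)\Psi\|^2_{\Sch_2(\cH,\cD)}\le C\int\frac{f(t)^2}{|t-w|^2}\,d\nu_B(t)\le\frac{C\cN}\omega\,,
\]
and likewise for $\bar w$. The norm of $R'(w)$ from the dual of the form domain to the form domain is at most $C/\omega$. Together with Lemma~\ref{lem:cut}(a) and $\cN\ge1$, this yields
\begin{equation}\label{eq:SS}
|S'(w)-S(w)|\le C\cN h^2\omega^{-2}\qquad\text{for }w\in\Gamma_h\,.
\end{equation}

\emph{Step 4: Conclusion.} By \eqref{eq:window} we have $\im S(1+ih)\le C\cN$. By \eqref{eq:SS} the same bound holds for $S'$, and
\[
\int_{\Gamma_h}|S'-S|\,|dw|+h\,|S'(1+ih)-S(1+ih)|\le C\cN h\,.
\]
Apply \eqref{eq:pleijel} to the two measures with Stieltjes transforms $S$ and $S'$, and subtract. Since $f=1$ on $[0,1]$, this gives \eqref{eq:piece}.
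\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose smooth real functions $\chi_0,\dots,\chi_k$ with $\sum_i\chi_i^2=1$ on $X$. We take $\chi_0$ supported in the interior, and each other $\chi_i$ supported in the set $\{|z|<\rho\}$ of a chart from Lemma~\ref{lem:straight}. H\"ormander's local Weyl law \cite{H} holds for every semibounded selfadjoint realization of an elliptic operator, uniformly on compact subsets of the interior. It gives
\[
\Tr\bigl(\chi_0\one(H<\lambda)\chi_0\bigr)=W_d\lambda^{d/2}\int\chi_0^2\,d\!\vol_g+O(\lambda^{(d-1)/2})\,.
\]
For $i\ge1$ we use Lemma~\ref{lem:compare} and Theorem~\ref{thm:half}. Since $\ell_0^{-n}=\lambda^{(d-1)/(2-\alpha)}$, the sum over $i$ is the asserted formula.
\end{proof}

\appendix

\section{Properties of $\kappa_b$}

\begin{lem}\label{lem:kappa}
The function $Z_b$ extends meromorphically to $\re s>0$, with a single, simple pole at $s=1/\alpha$. The limit \eqref{eq:kappalim} equals \eqref{eq:kappa}.
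\end{lem}

\begin{proof}
Every real $k\in C_0^\infty(\R_+)$ is a difference of two squares of such functions. So Lemma~\ref{lem:bulk} with $\eps=0$, together with \eqref{eq:frozen} and \eqref{eq:escale}, gives
\[
\int k(u/\ell)\bigl(e_b(u;1)-W_du^{-\alpha d/2}\bigr)\,du=O(\ell^{-\alpha n/2})\,,
\]
uniformly for $k$ in bounded sets. Hence $2^j$ may be replaced in \eqref{eq:kappalim} by a real parameter $\ell\to\infty$. With $u=(\tau x)^{1/\tau}$, put
\[
D_\ell(r,t)=\Tr\bigl(\zeta_0(u/\ell)^2\one(T_r<t)\bigr)-\frac1\pi\int_{u>t^{-1/(2-\alpha)}}\zeta_0(u/\ell)^2\,(tu^{-\alpha}-r^2)_+^{1/2}\,du\,.
\]
By \eqref{eq:escale}, uniformly for $t\in[\frac12,2]$,
\begin{equation}\label{eq:Dlim}
nW_n\int_0^\infty D_\ell(r,t)\,r^{n-1}dr\to t^{\frac n{2-\alpha}}\,\tilde\kappa_b\qquad\text{as }\ell\to\infty\,.
\end{equation}

Fix $\varphi\in C_0^\infty((\frac12,2))$ and let $\bar D_\ell(r)=\int\varphi(t)D_\ell(r,t)\,dt$. This function vanishes for large $r$, independently of $\ell$, because $T_r\ge\mu_0r^{2-\alpha}$. We claim that it is bounded uniformly in $r$ and $\ell$. To see this, insert the partition $\sum_j\zeta_j(2^{-j}u)^2=1$ and let $C_0$ be a large constant.

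The layers with $2^j\le C_0$ contribute $O(1)$, by $T_r\ge T_0$ and the bound on the Hankel kernel. Next, consider a layer with $2^j>C_0$ and $r^22^{j\alpha}\le C_0$. After rescaling it is covered by the first paragraph of the proof of Lemma~\ref{lem:bulk}, in dimension one, with $\hbar=2^{-j\tau}$ and $V_0=r^22^{j\alpha}u^\alpha$. By \eqref{eq:HR} it contributes $O(2^{-j\tau})$, which is summable. On the remaining layers $r^2u^\alpha\ge4$, so the integral term vanishes. The trace term is, after scaling, the mass in $\{u^\alpha\ge2E\}$ of the eigenfunctions of $T_1$ with eigenvalues below $E=2r^{\alpha-2}$. There are $O(E^{1/\alpha})$ of these by Weyl's law in one dimension. By Agmon's estimate each has mass $O(e^{-cE^{1/\alpha}})$ in that region. This proves the claim.

Thus $\bar D=\lim_{\ell\to\infty}\bar D_\ell$ is bounded with bounded support, and $\int_0^\infty\bar D(r)r^{\nu-1}dr$ is holomorphic for $\re\nu>0$. For $\re\nu>2/\alpha-1$ the two terms in $\bar D$ can be integrated separately. Since the eigenvalues of $T_r$ are $\mu_mr^{2-\alpha}$, we find
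\[
\int_0^\infty\bar D(r)r^{\nu-1}dr=\Bigl[\frac1\nu Z_b\Bigl(\frac\nu{2-\alpha}\Bigr)-\frac{\mathrm B(\nu/2,3/2)}{\pi(\alpha(\nu+1)-2)}\Bigr]\int\varphi(t)\,t^{\frac\nu{2-\alpha}}dt\,.
\]
For any given $\nu$ we can choose $\varphi$ so that the last integral is not zero. Hence the bracket extends holomorphically to $\re\nu>0$, which is the first assertion. The second follows by taking $\nu=n$ and using \eqref{eq:Dlim} and dominated convergence.
\end{proof}

\section{Examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The main term in Theorem~\ref{thm:main} has a polynomially bounded derivative. It therefore suffices to find jumps of $N$, or exponentially short clusters of eigenvalues, of the stated size.

Let $\alpha>2/(d-1)$. Then $d\ge3$, and this case includes $\alpha>4/d$. Take a ball with rotation invariant data. A trial function supported where $u$ is of order $1/l$ shows that the sector of spherical harmonics of degree $l$ contains an eigenvalue $\lambda_l\le Cl^{2-\alpha}$. Its multiplicity is at least $cl^{d-2}\ge c'\lambda_l^{(d-2)/(2-\alpha)}$, and $\lambda_l\to\infty$.

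Let $\alpha<2/(d-1)$. Take for $X$ the sphere $\mathbb S^d$ with two small polar caps removed, and let $V=0$. Choose $g$ and $u^\sigma d\mu$ to be the round metric and measure outside slightly larger caps. Consider the spherical harmonics of degree $l$ whose degree on the equatorial $\mathbb S^{d-1}$ is at least $l/2$. They span a space of dimension at least $cl^{d-1}$, and by Agmon's estimate they are exponentially small near the poles. Multiplication by a rotation invariant cut-off preserves the orthogonality of the separated basis. So $H$ has at least $cl^{d-1}$ eigenvalues within $Ce^{-cl}$ of $l(l+d-1)$.

Finally, let $H=-\dv((1-|x|^2)\nabla)$ in the unit ball of $\R^d$. Here $\alpha=1$, $\sigma=b=0$, $u=(1-|x|^2)/4$ and $\bar g=dx^2/4$. The operator maps polynomials to polynomials without raising the degree. Comparing terms of top degree, we find the eigenvalues
\begin{equation}\label{eq:ball}
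(2m+1)(2m+2l+d-1)-(d-1)\,,\qquad m,l\ge0\,,
\end{equation}
each with the multiplicity of the spherical harmonics of degree $l$. For $d=3$ and odd $k$, the eigenvalue $2k-2$ thus has multiplicity at least
\[
\sum_{j\mid k,\ j\le\sqrt k}\Bigl(\frac{2k}j-j\Bigr)\ge\frac k2\sum_{j\mid k}\frac1j\,.
\]
If $k$ is the product of the first several odd primes, this is at least $ck\log\log k$ by Mertens' theorem.
\end{proof}

The spectrum \eqref{eq:ball} also gives a check on the constants. For $d=3$, formula \eqref{eq:d3} reads
\[
N(\lambda)=\frac{\pi^2}{32}\lambda^2-\frac13\lambda^{3/2}+O(\lambda\log\lambda)\,,
\]
in agreement with a direct summation. For $d=2$, $N(\lambda)$ counts the pairs of odd positive integers with product below $\lambda+1$. Formula \eqref{eq:d2} gives
\[
N(\lambda)=\frac\lambda4\bigl(\log\lambda+2\gamma-1+2\log2\bigr)+O(\lambda^{1/2})\,,
\]
where $\gamma$ is Euler's constant. This is Dirichlet's divisor formula for odd integers.

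\end{document}
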